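\documentclass[numbers=withendperiod]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{\textsc{Example}}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\DZ}{\mathscr{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

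\title{Centres of String 2-groups from a maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Weis's description of the smooth Drinfel'd centre of
a String 2-group $G_k$. It treats all compact connected Lie groups $G$ and all
levels $k$ at once. The obstruction to extending a half-braiding from a maximal
torus is a linear form, and we determine it from the fact that a compact group
has no non-zero continuous homomorphism to a vector space. We also recover the
comparison with invertible loop group representations for simply-connected $G$.
The stated extension of that comparison to all semisimple $G$ fails for
$\SO(3)$, and we prove a corrected version.
\end{abstract}

\tableofcontents

\addsec{Introduction}

A compact connected Lie group $G$ and a class $k\in\HH^4(\B G,\IZ)$ determine a
central extension of smooth 2-groups
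\[
  [\ast/U(1)]\to G_k\to G,
\]
called a \emph{String 2-group}~\cite{SP11}. Its \emph{smooth Drinfel'd centre}
$\DZ G_k$ consists of the objects of $G_k$ equipped with a smooth half-braiding.
Weis~\cite{Wei22} computed this braided 2-group and compared it with the
positive energy representations of the loop group $LG$. The purpose of this
note is to shorten the computation.

\subsection*{Half-braidings and maximal tori}

The proof in~\cite{Wei22} follows the structure theory of compact Lie groups.
It starts with tori, where the answer had been sketched by Freed, Hopkins,
Lurie and Teleman~\cite{FHLT10}, and determines the maximal compact subgroup of
the centre in that case. Simply-connected groups are handled by an exact
sequence in Segal--Mitchison cohomology, followed by restriction to a maximal
torus. Two further arguments deal with products and with descent along finite
covers.

We keep the calculation for tori and replace the other steps by a single one.
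A half-braiding is a splitting of an ordinary central extension of $G$ by
$U(1)$. A splitting over a maximal torus extends to $G$ in at most one way, and
its derivative decides whether it does. The obstruction is continuous and
additive, and its values on a cocompact lattice are evident. This determines
it, and exhibits $\DZ G_k$ as an explicit full sub-2-group of the centre of a
categorical torus. The smooth structure, the inverses and the braiding are all
inherited. The formulae for products and quotients become statements about
lattices.

Several ingredients are borrowed. The passage from half-braidings to central
extensions of centralisers is classical for finite groups~\cite{DPR90,Wil08}.
It underlies the exact sequence of~\cite[Prop 5.1]{Wei22}, and has an
operator-algebraic version for Lie groups~\cite{JLTWZ26}. Restriction to a
maximal torus and compactness both occur in~\cite[Thm 5.3]{Wei22}, where they
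identify half-braidings already known to exist. What we add is to apply
compactness to the obstruction itself, which also settles existence, for
every $G$.

\subsection*{Statement of Results}

Write $\ee(t)=e^{2\pi i t}$, and use $\ee$ to identify the Lie algebra of $U(1)$
with $\IR$. Fix a maximal torus $T\subset G$, with real Lie algebras
$\ft\subset\fg$, and put
\[
  \Pi=\ker(\exp:\ft\to T),\qquad
  \Lambda=\{\lambda\in\ft^*\mid\lambda(\Pi)\subset\IZ\},\qquad
  \fg'=[\fg,\fg],\qquad \ft'=\ft\cap\fg'.
\]
For $z\in T$, the symbol $\bar z$ stands for any lift of $z$ to $\ft$. The level
restricts to an element of $\HH^4(\B T,\IZ)=\mathrm{Sym}^2\Lambda$. Via
$\lambda\mu\mapsto\lambda\otimes\mu+\mu\otimes\lambda$, we regard this as a
symmetric bilinear form $I$ on $\ft$ which is integral and even on $\Pi$. It may
be degenerate or indefinite. If $G$ is simple and simply-connected, then
$k\in\IZ$ and $I$ is $k$ times the basic inner product.

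\begin{thm*}
For every compact connected $G$ and every $k$, the centre $\DZ G_k$ is a braided
smooth 2-group with $\pi_1=U(1)$, with $\pi_0$ the Lie group
\[
  A(G,k)=\{(z,\xi)\in Z(G)\times\ft^*\mid
     \xi|_{\ft'}=0,\ \ \xi+I(\bar z,-)\in\Lambda\},
\]
and with self-braidings given by the quadratic form
\[
  q(z,\xi)=\ee\bigl(\xi(\bar z)+\tfrac12 I(\bar z,\bar z)\bigr).
\]
\end{thm*}

Theorem~\ref{thm:main} gives a strict model for the whole braided 2-group. The
statements of~\cite{Wei22} follow in Corollaries~\ref{cor:sc}
and~\ref{cor:quotient}: the group $A(G,k)$ is $Z(G)$ for simply-connected $G$,
and is $Z^\perp/Z$ for a finite central quotient $G=\tilde G/Z$.

It is further asserted in~\cite[Thm 5.12]{Wei22} that $\DZ G_k$ is the 2-group
$(\Rep^kLG)^\times$ of invertible positive energy representations whenever $G$
is semisimple, $I$ is positive-definite, and no factor is $E_8$ at level~2. That
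assertion is false in this generality. We prove the following in its place.

\begin{thm*}
Under these hypotheses, $\DZ G_k$ is a full braided sub-2-group of
$(\Rep^kLG)^\times$. The two agree if $G$ is simply-connected. They also agree
if every simple factor of the universal cover has level at least $3$, and none
is $\SU(2)$ at level $4$ or $\SU(3)$ at level $3$. They differ for $\SO(3)$ at
its smallest positive level.
\end{thm*}

\subsection*{Structure}

Section~\ref{sec:centre} translates half-braidings into Lie theory, and
Section~\ref{sec:tori} treats tori. The computation of $\DZ G_k$ is completed by
the first proof in Section~\ref{sec:string}; the remainder of that section
restates the answer in the terms of~\cite{Wei22}. Loop groups appear only in
Section~\ref{sec:loop}. No result of~\cite{Wei22} is assumed.

\section{The smooth centre}
\label{sec:centre}

\subsection*{Conventions}

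We view $G_k$ as a monoidal stack on smooth manifolds. For each manifold $S$
there is thus a monoidal groupoid $G_k(S)$, whose objects lie over smooth maps
$S\to G$. Associators and unitors are suppressed. As a central extension by
$[\ast/U(1)]$, it has the following properties~\cite{SP11}.
\begin{enumerate}
\item[(G1)] Every smooth map $S\to G$ lifts locally to $G_k$. Two objects are
  locally isomorphic if and only if they lie over the same map.
\item[(G2)] The automorphisms of any object of $G_k(S)$ are the \emph{scalars}
  $C^\infty(S,U(1))$. Scalars are compatible with pullback, and can be pulled
  out of either argument of a composite or a tensor product.
\end{enumerate}
In particular, the isomorphisms between two objects over the same map form a
principal $U(1)$-bundle $\Iso(X,X')\to S$.

The centre is that of Street~\cite{Str04}, formed in stacks. Explicitly, an
object of $(\DZ G_k)(S)$ is an object $X\in G_k(S)$ together with a
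\emph{half-braiding}. This is a family of isomorphisms
$\gamma_Y:X\otimes Y\to Y\otimes X$, indexed by maps $S'\to S$ and objects
$Y\in G_k(S')$, which is natural in $Y$, is compatible with pullback, and
satisfies
\begin{equation}\label{eq:hexagon}
  \gamma_{Y\otimes Y'}=(1_Y\otimes\gamma_{Y'})\circ(\gamma_Y\otimes1_{Y'}).
\end{equation}
A morphism $(X,\gamma)\to(X',\gamma')$ is a morphism $f:X\to X'$ with
$(1_Y\otimes f)\circ\gamma_Y=\gamma'_Y\circ(f\otimes1_Y)$. The tensor product of
these two objects is $X\otimes X'$ with half-braiding
$(\gamma_Y\otimes1_{X'})\circ(1_X\otimes\gamma'_Y)$, and their braiding is
$\gamma_{X'}$. By (G1), an object that has a half-braiding lies over a map to
$Z(G)$.

\subsection*{Half-braidings as splittings}

A \emph{family of central extensions} of $G$ over $S$ is a principal
$U(1)$-bundle $E\to S\times G$ with a smooth multiplication that makes each
$E_s\to G$ a central extension by $U(1)$. A \emph{splitting} is a smooth section
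which is a homomorphism for each $s\in S$.

\begin{lem}\label{lem:splitting}
An object $X\in G_k(S)$ over a map to $Z(G)$ determines a family of central
extensions $E_X$, whose splittings are the half-braidings of $X$. This is
functorial in $X$, and compatible with pullback in $S$ and with restriction
from $G$ to $T$. There are homomorphisms
\[
  m:E_X\times_{S\times G}E_{X'}\to E_{X\otimes X'}
\]
over $S\times G$ which multiply the central circles and induce the tensor
product of half-braidings.
\end{lem}

\begin{proof}
Each local lift $Y\in G_k(U)$ of the identity map of $G$ gives a bundle
$\Iso(X\otimes Y,Y\otimes X)$ over $S\times U$. A local isomorphism $f:Y\to Y'$
identifies two such bundles by $a\mapsto(f\otimes1)\circ a\circ(1\otimes f)^{-1}$.
Any other choice of $f$ differs by a scalar, which cancels. So the bundles glue
to a bundle $E_X$. For the same reason, $\Iso(X\otimes Y,Y\otimes X)$ is
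canonically a pullback of $E_X$ for every $Y\in G_k(S')$. Natural families
$(\gamma_Y)$ are therefore the smooth sections of $E_X$.

For $a:X\otimes Y\to Y\otimes X$ and $b:X\otimes Y'\to Y'\otimes X$, put
\[
  a\cdot b=(1_Y\otimes b)\circ(a\otimes1_{Y'}).
\]
This product is smooth, associative, unital and bilinear in scalars, and it
covers the product of $G$. It thus makes $E_X$ a family of central extensions,
and \eqref{eq:hexagon} says that $\gamma$ is a splitting. A morphism
$f:X\to X'$ acts by $a\mapsto(1\otimes f)\circ a\circ(f\otimes1)^{-1}$, so it is
a morphism in the centre exactly when it carries one splitting to the other.

Finally, set $m(a,a')=(a\otimes1_{X'})\circ(1_X\otimes a')$. Both
$m(a\cdot b,a'\cdot b')$ and $m(a,a')\cdot m(b,b')$ equal
\[
  (1_Y\otimes b\otimes1_{X'})\circ(a\otimes b')\circ(1_X\otimes a'\otimes1_{Y'})
\]
by the interchange law.
\end{proof}

\subsection*{Extending splittings from a maximal torus}

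We use three standard facts about a compact connected Lie
group~\cite[Ch IV--V]{BtD85}. Its centre lies in every maximal torus, its Lie
algebra is the direct sum of the centre and the derived subalgebra, and
$\pi_1T\to\pi_1G$ is surjective.

Let $E$ be a central extension of $G$ by $U(1)$, with Lie algebra $\hat\fg$.
Since $E$ is compact, $[\hat\fg,\hat\fg]$ meets the central $\IR$ trivially, and
so projects isomorphically onto $\fg'$. Denote the inverse by
$\sigma:\fg'\to\hat\fg$. It is characterised by
\begin{equation}\label{eq:sigma}
  \sigma[u,v]=[\hat u,\hat v]
  \qquad\text{for any lifts }\hat u,\hat v\in\hat\fg\text{ of }u,v\in\fg.
\end{equation}
This formula shows that $\sigma$ varies smoothly in a family of extensions. The
\emph{defect} of a splitting $\gamma:T\to E$ is the linear form
\[
  \delta(\gamma)=(d\gamma-\sigma)|_{\ft'}:\ \ft'\to\IR.
\]

\begin{lem}\label{lem:extend}
A splitting $\gamma$ over $T$ extends to a splitting over $G$ if and only if
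$\delta(\gamma)=0$. The extension is unique. If $E$ and $\gamma$ vary in a
smooth family with zero defect, the extension is smooth in the parameter.
\end{lem}

\begin{proof}
The derivative of an extension equals $d\gamma$ on $\ft$, and equals $\sigma$ on
$\fg'$ by \eqref{eq:sigma}. This forces $\delta(\gamma)=0$. It also gives
uniqueness, since $\fg=\ft+\fg'$ and $G$ is connected.

If $\delta(\gamma)=0$, then $d\gamma$ and $\sigma$ combine into a linear section
$\phi:\fg\to\hat\fg$. By \eqref{eq:sigma}, $[\phi u,\phi v]=\phi[u,v]$, so $\phi$
integrates to a homomorphism from the universal cover of $G$ to $E$. As
$\pi_1T\to\pi_1G$ is surjective, each element in the kernel of the covering is
the exponential of some $\pi\in\Pi$. Its image in $E$ is
$\exp_E(d\gamma(\pi))=\gamma(\exp_T\pi)=1$. The homomorphism therefore descends
to $G$, and its derivative shows that it is a splitting extending $\gamma$.

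In a family, $\phi$ depends smoothly on the parameter. The extension is
$\exp_E\circ\,\phi\circ\log$ on a fixed neighbourhood of $1\in G$, so it is
jointly smooth there. That neighbourhood generates $G$, so it is jointly smooth
everywhere.
\end{proof}

\section{The centre of a categorical torus}
\label{sec:tori}

Since $I$ is even, we may choose a bilinear form $J$ on $\ft$, integral on
$\Pi$, with $I(x,y)=-J(x,y)-J(y,x)$. By a theorem of
Ganter~\cite[Construction 2.1, Thm 4.1]{Gan18}, the restriction of $G_k$ to $T$
is equivalent, as a central extension, to the following strict Lie 2-group
$T_J$. Its objects are the points of $\ft$. Its arrows are pairs
$(\pi,w):x\to x+\pi$ with $\pi\in\Pi$ and $w\in U(1)$, composed by the group law
of $\Pi\times U(1)$. The tensor product adds objects, and on arrows with sources
$x$ and $x'$ it is
\begin{equation}\label{eq:tensor}
  (\pi,w)\otimes(\pi',w')=\bigl(\pi+\pi',\,ww'\,\ee(J(\pi,x'))\bigr).
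\end{equation}

Consider the closed subgroup
\[
  P=\{(x,\xi)\in\ft\oplus\ft^*\mid\xi+I(x,-)\in\Lambda\},
\]
which contains the lattice $\Pi\oplus\Lambda$. Let $\mathscr P$ be the strict
Lie 2-group with objects $P$ and arrows $(\pi,w):(x,\xi)\to(x+\pi,\xi)$, which
are composed and tensored as in $T_J$. The next result is the calculation
of~\cite{FHLT10} and~\cite[Prop 4.1]{Wei22}, in coordinates adapted to our
purpose.

\begin{prop}\label{prop:torus}
There is a monoidal equivalence of stacks $\mathscr P\simeq\DZ T_J$, sending
$(x,\xi)$ to the object $x$ with half-braiding
\begin{equation}\label{eq:gamma}
  \gamma_y=\ee\bigl(\xi(y)-J(x,y)\bigr).
\end{equation}
The braiding of $(x,\xi)$ with $(x',\xi')$ is $\ee(\xi(x')-J(x,x'))$.
\end{prop}

\begin{proof}
We may work locally on $S$, where an object of $T_J(S)$ is a smooth map
$x:S\to\ft$. An arrow $x+y\to y+x$ is a scalar, so a half-braiding is given by a
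smooth function $S\times\ft\to U(1)$. Equation \eqref{eq:hexagon} says that this
function is a character in $y\in\ft$. Equivalently, it has the form
\eqref{eq:gamma} for a unique smooth $\xi:S\to\ft^*$. By \eqref{eq:tensor},
naturality in $y$ reads
\[
  \gamma_{y+\pi}=\gamma_y\,\ee(J(\pi,x))\qquad(\pi\in\Pi),
\]
which is the condition $\xi(\pi)+I(x,\pi)\in\IZ$. Similarly, $(\pi,w)$ is a
morphism $(x,\gamma)\to(x+\pi,\gamma')$ exactly when
$\gamma_y=\gamma'_y\,\ee(J(\pi,y))$ for all $y$, that is, when $\xi=\xi'$.
Tensoring multiplies the functions \eqref{eq:gamma}, and hence adds the pairs
$(x,\xi)$. The braiding is $\gamma_{x'}$.
\end{proof}

In terms of $\lambda=\xi+I(x,-)$, this gives
$\pi_0\DZ T_J=(\ft\oplus\Lambda)/\Pi$, where $\Pi$ is embedded by
$\pi\mapsto(\pi,I(\pi,-))$. The self-braiding of $[x,\lambda]$ is
$\ee(\lambda(x)+J(x,x))$.

\section{The centre of a String 2-group}
\label{sec:string}

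\subsection*{Compact connected Lie groups}

As $Z(G)\subset T$, restricting half-braidings to objects over $T$ defines a
braided monoidal map of stacks $\DZ G_k\to\DZ T_J\simeq\mathscr P$.

\begin{thm}\label{thm:main}
Restriction is a braided equivalence of stacks from $\DZ G_k$ to the full Lie
sub-2-group of $\mathscr P$ on the closed subgroup
\[
  P_G=\{(x,\xi)\in P\mid\exp x\in Z(G),\ \ \xi|_{\ft'}=0\}.
\]
In particular, $\DZ G_k$ is a braided smooth 2-group with
$\pi_0=P_G/\Pi=A(G,k)$, with $\pi_1=U(1)$, and with quadratic form $q$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:splitting} and~\ref{lem:extend}, restriction is fully
faithful over every manifold $S$. Its essential image consists of the families
which lie over $Z(G)$ and have zero defect at each point of $S$. The defect is a
function $\delta:Q\to(\ft')^*$ on the closed subgroup
\[
  Q=\{(x,\xi)\in P\mid\exp x\in Z(G)\}\subset\ft\oplus\ft^*,
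\]
and it remains to prove that $\delta(x,\xi)=\xi|_{\ft'}$.

The function $\delta$ is \emph{continuous}, since $d\gamma$ and $\sigma$ vary
smoothly in the tautological family over $S=Q$.

It is \emph{additive}. Indeed, let $m$ be the homomorphism of
Lemma~\ref{lem:splitting}. Its derivative preserves brackets, so by
\eqref{eq:sigma} it takes $(\sigma_X,\sigma_{X'})$ to $\sigma_{X\otimes X'}$. It
takes $(d\gamma,d\gamma')$ to the derivative of the product half-braiding, and
it is addition on the central $\IR\oplus\IR$.

It \emph{has the claimed values on $\Pi\oplus\Lambda$}. The object
$(\pi,\lambda)$ is isomorphic to $(0,\lambda)$, so the two have the same defect.
The latter lies over the unit object, whose extension is $G\times U(1)$. There
$\sigma(u)=(u,0)$, while $d\gamma(u)=(u,\lambda(u))$ by \eqref{eq:gamma}.

Consequently $(x,\xi)\mapsto\delta(x,\xi)-\xi|_{\ft'}$ is a continuous
homomorphism
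\[
  Q/(\Pi\oplus\Lambda)\to(\ft')^*.
\]
Its source is a closed subgroup of the compact torus
$\ft/\Pi\times\ft^*/\Lambda$, and its target is a vector space. It is therefore
zero.

The invariants can now be read off from Proposition~\ref{prop:torus}, using
$-J(x,x)=\tfrac12I(x,x)$.
\end{proof}

\subsection*{Simply-connected groups and finite quotients}

Inner automorphisms act trivially on $\HH^4(\B G,\IZ)$, so $I$ is
Weyl-invariant. Invariance under the reflection
$x\mapsto x-\alpha(x)\alpha^\vee$ in a root $\alpha\in\Lambda$ gives
\begin{equation}\label{eq:weyl}
  I(x,\alpha^\vee)=\tfrac12I(\alpha^\vee,\alpha^\vee)\,\alpha(x).
\end{equation}

\begin{cor}[{cf.\ \cite[Thm 5.3]{Wei22}}]\label{cor:sc}
If $G$ is simply-connected, then $\pi_0\DZ G_k=Z(G)$ and
$q(z)=\ee(\tfrac12I(\bar z,\bar z))$.
\end{cor}

\begin{proof}
Here $\ft'=\ft$, so $\xi=0$. The coroots span $\Pi$, and $\alpha(\bar z)\in\IZ$
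for central $z$. So \eqref{eq:weyl} shows that $I(\bar z,-)\in\Lambda$ for every
$z\in Z(G)$.
\end{proof}

Now write an arbitrary $G$ as $\tilde G/Z$, where $Z$ is finite and central and
$\tilde G=T_0\times\prod_iG_i$ is the product of a torus with simple
simply-connected groups. We use the letter $k$ for all pullbacks of the level.

\begin{cor}[{cf.\ \cite[Lemma 5.5, Thm 5.7]{Wei22}}]\label{cor:quotient}
We have $A(\tilde G,k)=A(T_0,k)\times\prod_iZ(G_i)$, with the product quadratic
form. The inclusion $Z\subset Z(\tilde G)$ lifts to a unique homomorphism
$Z\to A(\tilde G,k)$, and $q$ is trivial on its image. Moreover
\[
  A(G,k)=Z^\perp/Z,\qquad
  Z^\perp=\{a\in A(\tilde G,k)\mid q(a+z)=q(a)\text{ for all }z\in Z\},
\]
as Lie groups with quadratic forms.
\end{cor}

\begin{proof}
By \eqref{eq:weyl}, the Cartan subalgebras of distinct factors of $\tilde G$ are
$I$-orthogonal, which gives the first claim.

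The groups $\tilde G$ and $G$ share the data $\ft$, $\ft'$ and $I$. Their
lattices satisfy $\Pi/\tilde\Pi=Z$, and $Z(G)=Z(\tilde G)/Z$. As $\ft^*$ is
torsion-free, the only possible lift of $Z$ is $z\mapsto(z,0)$. This lands in
$A(\tilde G,k)$ and has $q=1$, because $I$ is integral and even on $\Pi$. If
$a=(\exp x,\xi)$ and $z$ is the class of $\pi\in\Pi$, then
\[
  q(a+z)/q(a)=\ee\bigl(\xi(\pi)+I(x,\pi)\bigr).
\]
So $a\in Z^\perp$ exactly when $\xi+I(x,-)\in\Lambda$. This says
$Z^\perp=P_G/\tilde\Pi$, whence $Z^\perp/Z=P_G/\Pi$.
\end{proof}

\subsection*{The quadratic form as a complete invariant}

A discrete braided 2-group is determined by $\pi_0$, $\pi_1$ and its quadratic
form, by the theorem of Eilenberg and Mac~Lane~\cite[Thm 3.3]{JS93}.
Theorem~\ref{thm:main} needs no smooth analogue of this, as it gives the
braiding itself. We include one only to justify naming $\DZ G_k$ by the pair
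$(A(G,k),q)$ when this group is not discrete; compare~\cite[Lemma 3.9]{Wei22}.

\begin{lem}
A braided smooth central extension $\mathscr E$ of $A=A(G,k)$ by $[\ast/U(1)]$
is determined up to equivalence by its quadratic form.
\end{lem}

\begin{proof}
Passing to a Baer difference, we assume the form is trivial and look for a
braided monoidal section $A\to\mathscr E$. The double braiding is the
polarisation of the form, so $\mathscr E$ is symmetric. Braided sections over
direct factors of $A$ can thus be tensored together. Being closed in
$T\times\ft^*$, the group $A$ is a finite product of cyclic groups, lines and
circles. Cyclic factors are covered by the discrete theorem.

Over a line there is a monoidal section, since the extension is classified by
$\HH^3(\B\IR,U(1))$~\cite{SP11}, which is $\bigwedge^3\IR^*=0$ by the exponential
sequence and van Est's theorem. Over a circle, the extension is one of Ganter's,
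with $J(x,y)=nxy$. By Proposition~\ref{prop:torus}, a braiding lifts the identity
of the circle to a continuous homomorphism $z\mapsto(z,\xi(z))$ with
$\xi(z)-2n\bar z\in\IZ$. Compactness gives $\xi=0$, so $n=0$ and there is again
a monoidal section. In both cases the braiding pulls back to a bicharacter
$\ee(cxy)$, and its triviality on the diagonal gives $c=0$.
\end{proof}

\section{Comparison with loop group representations}
\label{sec:loop}

In this section $G=\tilde G/Z$ is semisimple with universal cover
$\tilde G=\prod_iG_i$. The level $k_i$ of each simple factor is positive, and no
factor is $E_8$ at level~2. As in~\cite{Wei22}, $\Rep^kLG$ means the category of
modules over the vertex operator algebra $V_{G,k}$ of~\cite{Hen17}, and
$(-)^\times$ retains the invertible objects and unitary isomorphisms. Put
$\cC=\Rep^kL\tilde G=\boxtimes_i\cC_i$. We quote the following facts.

\begin{enumerate}
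\item[(L1)] $\cC$ is a unitary modular tensor category~\cite{Gui19,Ten24}. Its
  group of invertible objects is
  $\{L_a\}_{a\in Z(\tilde G)}\cong Z(\tilde G)$~\cite{Fuc91,Li01}, and $L_a$ has
  twist $\ee(\tfrac12I(\bar a,\bar a))$~\cite[Sect 4, 6]{Hen17}.
\item[(L2)] $V_{G,k}$ is a commutative algebra $R=\bigoplus_{z\in Z}L_z$ in
  $\cC$. The $R$-modules form a fusion category, in which $\Rep^kLG$ is the
  subcategory of local modules. Induction $F=R\otimes-$ is a tensor functor, so
  it preserves Frobenius--Perron dimensions, and $\Hom_R(FX,M)=\Hom_\cC(X,M)$.
  The module $FX$ is local exactly when $X$ has trivial double braiding with
  $R$, and $F$ is braided on such objects~\cite{KO02,HKL15,CKM24,Gui22}.
\end{enumerate}

\subsection*{Modules induced from invertible objects}

The next argument is the valid part of the comparison in~\cite{Wei22}.

\begin{thm}\label{thm:loop}
$\DZ G_k$ is braided equivalent to the full sub-2-group of $(\Rep^kLG)^\times$ on
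the modules that contain some $L_a$. If $G$ is simply-connected, then
$\DZ G_k\simeq(\Rep^kLG)^\times$.
\end{thm}

\begin{proof}
In a ribbon category, the self-braiding of a simple object $X$ with twist
$\theta_X$ has trace $\theta_X\dim X$. Invertible objects of $\cC$ have dimension
$1$, so the self-braiding of $L_a$ is its twist. By (L1) and
Corollary~\ref{cor:sc}, this is $q(a)$. The double braiding of $L_a$ with $L_z$
is then $q(a+z)/q(a)$ for $z\in Z$, so the invertible module $FL_a$ is local
exactly when $a\in Z^\perp$.

By adjunction, a simple module contains $L_a$ if and only if it is $FL_a$. In
particular, $FL_a\cong FL_b$ exactly when $a-b\in Z$. The sub-2-group in question
thus has invariants $Z^\perp/Z$, $U(1)$ and $q$. So does $\DZ G_k$ by
Corollary~\ref{cor:quotient}, and the Eilenberg--Mac~Lane theorem applies because
$Z^\perp/Z$ is finite. If $Z$ is trivial, every invertible module is some $L_a$.
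\end{proof}

\subsection*{Fixed points}

The proof of~\cite[Thm 5.12]{Wei22} assumes that every invertible local module
is of the form $FL_a$. However, $FX$ splits when $X$ is fixed by a non-trivial
element of $Z$, and its summands may be invertible although $X$ is not.

\begin{example}\label{ex:so3}
Let $G=\SO(3)$, and let $k$ be the positive generator of $\HH^4(\B G,\IZ)$, which
pulls back to level $4$ on $\SU(2)$. Then $R=\mathbf 1\oplus L$, where $L$ has
trivial twist. The spin one object $Y\in\cC$ has dimension
$\sin(3\pi/6)/\sin(\pi/6)=2$ and satisfies $L\otimes Y\cong Y$. Its double
braiding with $L$ is $\theta_Y/(\theta_L\theta_Y)=1$, so $FY$ is local. Since
$\End_R(FY)=\Hom_\cC(Y,R\otimes Y)$ is two-dimensional, $FY$ is a sum of two
non-isomorphic simple modules. Their dimensions are at least $1$ and add up to
$2$, so both are invertible. On the other hand $\pi_0\DZ G_k$ is trivial, because
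$\SO(3)$ has trivial centre. Hence $\DZ G_k\not\simeq(\Rep^kLG)^\times$.

The splitting itself is well known: $R$ is the algebra of type $D_4$
in~\cite{KO02}, and $V_{G,k}$ is the affine vertex algebra of $\SU(3)$ at
level~1.
\end{example}

This can only happen at low levels. To see it, we quote two more facts. A fusion
category is \emph{pointed} if all its simple objects are invertible.

\begin{enumerate}
\item[(L3)] Tensoring with an invertible object of $\cC_i$ permutes affine Dynkin
  labels by a diagram automorphism. These automorphisms act simply transitively
  on the nodes of mark $1$, and are the rotations in type $A$~\cite{Fuc91,Li01}.
\item[(L4)] If $k_i\neq2$, a fusion subcategory of $\cC_i$ which is not pointed
  contains every simple object whose highest weight lies in the root
  lattice~\cite[Thm 1]{Saw06}.
\end{enumerate}

\begin{prop}\label{prop:high}
Suppose $k_i\geq3$ for all $i$, and no factor is $\SU(2)$ at level $4$ or
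$\SU(3)$ at level $3$. Then $\DZ G_k\simeq(\Rep^kLG)^\times$.
\end{prop}

\begin{proof}
Let $\cD\subset\cC$ be the fusion subcategory of objects $X$ for which $FX$ is a
sum of invertible modules. For any $R$-module $M$ we have
$FM\cong\bigoplus_\chi M^\chi$, where $M^\chi$ is $M$ with its action twisted by
the character $\chi$ of $Z$. Indeed, the twisted actions define a map from left
to right, and under the isomorphisms $L_z\otimes M\cong M$ its matrix is the
character table of $Z$. So every invertible module lies in $\cD$. By
Theorem~\ref{thm:loop}, it suffices to show that $\cD$ is pointed.

Suppose instead that $X=\boxtimes_jX_j\in\cD$ is simple and some $X_i$ is not
invertible. Let $Y\in\cC_i$ be the simple object whose highest weight is the
highest root. Its label at the affine node is $k_i-2>0$. Outside type $A$, its
labels at the other nodes of mark $1$ vanish. In type $A$, its labels are
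\[
  (k_i-2,2),\qquad(k_i-2,1,1),\qquad\text{or}\qquad(k_i-2,1,0,\dots,0,1).
\]
By (L3) and our hypotheses, $Y$ is not invertible and is fixed by no non-trivial
invertible object. In particular, $Y\otimes Y^*$ has a non-invertible simple
summand.

By (L4), $Y$ occurs in some $X_i^{\otimes n}$. Then $Y\otimes Y^*$ is a summand
of $(X\otimes X^*)^{\otimes n}\in\cD$. So $\cD\cap\cC_i$ is not pointed, and (L4)
gives $Y\in\cD$. But $\End_R(FY)=\Hom_\cC(Y,R\otimes Y)=\IC$, so $FY$ is simple
and hence invertible. This forces $\dim Y=1$, a contradiction.
\end{proof}

For the remaining non-simply-connected groups, Theorem~\ref{thm:loop} still
identifies the image of $\DZ G_k$. We do not list the cases in which that image
is proper.

\end{document}
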